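# A short proof of the Chen–Strauss velocity reversal criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cylinder moves through a collisionless gas that it reflects diffusely. Chen and Strauss proved that the sign of one explicit number decides whether its velocity crosses the terminal velocity, and they obtained two-sided bounds of order $t^{-d-p}$. We give one short proof of both their reversal and irreversal theorems, including existence. The main observation is that the recollision force on the front face is controlled by the distance from the velocity to the set of nonincreasing functions.

## 1. Known results and what is new

Caprino, Marchioro and Pulvirenti [3] proved that recollisions make a specularly reflecting body approach its terminal velocity at the rate $t^{-d-2}$. Caprino, Cavallaro and Marchioro [2] showed that such a body crosses its terminal velocity if it starts slightly above it. Aoki, Cavallaro, Marchioro and Pulvirenti [1] obtained the rate $t^{-d-1}$ for Maxwellian reflection, and Chen and Strauss [4] obtained $t^{-d-p}$ for general kernels.

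The criterion for reversal is due to Chen and Strauss [5, Theorems 1.1 and 1.2]. Theirs is the only proof of it that I know. Later work gives upper bounds in an external field [6] and uniqueness for the Gaussian kernel in one dimension [7].

The proof in [5] treats reversal and irreversal separately. Each case has its own class of trial velocities, defined by an upper envelope, a lower envelope, and monotonicity up to a time of order $|\log\gamma|$. Here $\gamma$ is the initial deviation from the terminal velocity. There are four force lemmas, one for each face in each case. Continuity of the fixed point map is sketched by counting collisions.

The present proof simplifies this in three ways.

1. **The fixed point argument uses one ball in a weighted norm.** No sign, lower bound or monotonicity is propagated.
2. **One force lemma handles both cases.** Write the velocity deviation as $\omega+\rho$, where $\omega$ is the decreasing term of Duhamel's formula. The lemma first gives $\rho=O(\gamma^{p+1})$. On the front face it can be applied again to $\rho$ alone, and gives a force $O(\gamma^{(p+1)^2})$. The rear face, whose force has order $\gamma^{p+1}$, therefore decides the sign.
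3. **One Neumann series handles the gas.** It gives existence, the necessary bounds and continuous dependence together.

The proof also replaces the waiting time $t_0\asymp|\log\gamma|$ of [5] by $t_0=1$. It shows that a reversal occurs exactly once, and locates it.

I retain the recollision condition, the Duhamel–Schauder map and the splitting of flight times at $t/2$ from [3, 4, 5]. The smallness used in Lemma 1 also underlies the density bounds in [5]. Trial classes without a sign condition appear in [6], for upper bounds only. No recollision estimate from these papers is assumed.

## 2. The model and the theorem

The body is a cylinder in $\mathbb R^d$, moving along its horizontal axis with velocity $V(t)$ under a constant force $E$. Its cross-section is $D=\{y\in\mathbb R^{d-1}:|y|\le r\}$. If $d=1$, the transverse space is a point of mass one.

The gas moves freely between collisions. Its initial density is $f_0=a_0(v_x)b(v_\perp)$, and the reflection kernel is $k(v_x,u_x)b(v_\perp)$. Put
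$$m(z)=\int_0^\infty v^2k(v,z)\,dv,\qquad \ell(z)=z^2+m(z).$$
Without recollisions the drag would be
$$F_0(V)=|D|\int_{\mathbb R}\operatorname{sgn}(V-x)\,\ell(V-x)\,a_0(x)\,dx .$$
The terminal velocity $V_\infty$ satisfies $F_0(V_\infty)=E$. The assumptions of [5] are the following, for some fixed $\eta>0$.

* **(A1)** The functions $a_0,b,k$ are continuous and nonnegative, and $a_0,k$ are even in each variable. Also $f_0$ is bounded, $\int b=1$ and $b(0)>0$.
* **(A2)** $\kappa:=\sup\{k(v,z):v\in\mathbb R,\ |z|\le\eta\}<\infty$.
* **(A3)** The function $m$ is $C^1$ away from $0$ and increases with $|z|$. For some $p\in(0,2]$ we have $m(z)\asymp|z|^p$, and hence $\ell(z)\asymp|z|^p$, on $|z|\le\eta$.
* **(A4)** There is $M\in L^1(\mathbb R)$ such that $k(v,x-\alpha-V_\infty)a_0(x)\le M(x)$ for $|v|<2\eta$ and $|\alpha|<\eta$.

As in [5], the explicit function $F_0$ is taken to be finite and $C^1$ near $V_\infty$; see [4, Lemma 2.8]. The statement of the theorem presupposes this, since it involves
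$$B_0=\max_{|V-V_\infty|\le\gamma}F_0'(V),\qquad B_\infty=\min_{|V-V_\infty|\le\gamma}F_0'(V).$$

Write $w=V-V_\infty$. Write particle velocities as $(V_\infty+v,u)$ with $u\in\mathbb R^{d-1}$, and put $a(v)=a_0(V_\infty+v)$. Label the left (rear) face by $\sigma=+$ and the right (front) face by $\sigma=-$. Let $f^{\rm in}_\sigma$ and $f^{\rm out}_\sigma$ be the incoming and outgoing densities there, called $f_-$ and $f_+$ in [5].

The reflection law, for $\sigma(v-w(t))\le0$, and Newton's law are
$$f^{\rm out}_\sigma(t,y,v,u)=b(u)\iint_{\sigma z>0}k(v-w(t),z)\,f^{\rm in}_\sigma(t,y,w(t)+z,u')\,dz\,du', \tag{1}$$
$$w'(t)=E+\sum_{\sigma=\pm}\sigma\int_D\iint_{\sigma z>0}\ell(z)\,f^{\rm in}_\sigma(t,y,w(t)+z,u)\,dz\,du\,dy. \tag{2}$$
*Free flight* means that $f^{\rm in}$ equals the outgoing density at the particle's previous collision, or $f_0$ if there was none. In the model of [5] the lateral surface receives the density $f_0$ and exerts no horizontal force. Particles leaving it never return, so it plays no role.

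A **solution** consists of $w\in C^1[0,\infty)$ and densities that satisfy (1), (2) and free flight almost everywhere, with $f^{\rm out}$ bounded for $|v|\le\eta$. This includes every solution in the sense of [5]. Let $f^{\rm out,0}$ denote the right side of (1) with $f_0$ in place of $f^{\rm in}$.

**Theorem.** *Let $q=d+p$, and suppose that*
$$\delta:=\int_0^\infty k(0,z)\,a_0(V_\infty+z)\,dz-a_0(V_\infty)\ne0 .$$
*There are $\gamma_0,c,C>0$ such that the following holds whenever $V(0)=V_\infty+\gamma$ with $0<\gamma<\gamma_0$.*

*(a) A solution exists. In every solution the densities are nonnegative, and $f^{\rm in}$ and $f^{\rm out}-f^{\rm out,0}$ are bounded and given by explicit series in terms of $V$ and $f_0$.*

*(b) Every solution satisfies the following bounds for all $t>0$. If $\delta>0$ (irreversal), then*
$$\gamma e^{-B_0t}+\frac{c\gamma^{p+1}}{t^{q}}\mathbf 1_{t\ge2}\;<\;V(t)-V_\infty\;<\;\gamma e^{-B_\infty t}+\frac{C\gamma^{p+1}}{(1+t)^{q}} .$$
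*If $\delta<0$ (reversal), then*
$$\gamma e^{-B_0t}-\frac{C\gamma^{p+1}}{(1+t)^{q}}\;<\;V(t)-V_\infty\;<\;\gamma e^{-B_\infty t}-\frac{c\gamma^{p+1}}{t^{q}}\mathbf 1_{t\ge2}.$$

The bounds in [5] have $\mathbf 1_{t\ge t_0+1}$ with $t_0\asymp|\log\gamma|$, so they follow from (b).

In [5], $f^{\rm out}$ is stated to be bounded at all velocities. By (a), this holds exactly when the once-reflected density $f^{\rm out,0}$ is bounded. Assumption (A4) ensures that for small $v$. For large $v$, and on the lateral surface, boundedness of the once-reflected density is a condition on the data that is tacit in [5].

**Conventions.** The constants $c,C>0$ may change from line to line. They never depend on $\gamma$, $t$ or $w$. Note that $q>1$.

Since $\delta\neq0$, we have $a_0\not\equiv0$, so (A1) shows that both $a_0$ and $b$ are bounded. Since $\operatorname{sgn}(z)m(z)$ is nondecreasing, Fatou's lemma applied to difference quotients gives
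$$B:=F_0'(V_\infty)\ge2|D|\int|V_\infty-x|\,a_0(x)\,dx>0 .$$

## 3. Reduction to a scalar equation

For a continuous function $\varphi$ and $0\le s<t$, put
$$Z_\varphi(s,t)=\frac1{t-s}\int_s^t\varphi(s')\,ds'-\varphi(t),\qquad Z_\varphi(t,t)=0 .$$
This is continuous in $(s,t)$ and linear in $\varphi$. It is nonnegative when $\varphi$ is nonincreasing.

Consider a particle that reaches the point $y$ of face $\sigma$ at time $t$, with velocity $(z,u)$ relative to the body, where $\sigma z>0$. At time $s<t$, its backward ray has horizontal displacement $(t-s)(Z_w(s,t)-z)$ from that face. So the last time and place at which the ray met the plane of the face are
$$\tau=\max\{s\in[0,t]:Z_w(s,t)=z\}<t,\qquad \xi=y-(t-\tau)u .$$
If $\tau$ does not exist, the ray misses the body. The same is true if $\xi\notin D$, since by convexity the ray is then outside $\mathbb R\times D$ at all times before $\tau$. Hence the particle has collided before exactly when $(z,u)$ belongs to
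$$A_\sigma=A_\sigma(w,t,y)=\{(z,u):\ \sigma z>0,\ \tau\text{ exists},\ \xi\in D\}.$$
This set is Borel, because $\tau$ is upper semicontinuous on its domain.

Define the excess emitted density $e_\sigma$ by the first formula below. Free flight is then the second, with $z=v-w(t)$:
$$f^{\rm out}_\sigma=b(u)\big[a(v)+e_\sigma(t,y,v)\big],\qquad f^{\rm in}_\sigma=b(u)\big[a(v)+\mathbf 1_{A_\sigma}e_\sigma(\tau,\xi,v)\big]. \tag{3}$$
The reflection law (1) becomes
$$e_\sigma=\Delta_\sigma(v,w(t))+L_\sigma e_\sigma, \tag{4}$$
where
$$\Delta_\sigma(v,\alpha)=\int_{\sigma z>0}k(v-\alpha,z)\,a(\alpha+z)\,dz-a(v),$$
$$L_\sigma e(t,y,v)=\iint_{A_\sigma}k(v-w(t),z)\,e(\tau,\xi,w(t)+z)\,b(u)\,dz\,du .$$
Note that $\Delta_+(0,0)=\delta$. Newton's law (2) becomes
$$w'=-Qw+P,\qquad P=P_+-P_-, \tag{5}$$
where
$$Q(t)=\int_0^1F_0'(V_\infty+\theta w(t))\,d\theta,$$
$$P_\sigma(t)=\int_D\iint_{A_\sigma}\ell(z)\,e_\sigma(\tau,\xi,w(t)+z)\,b(u)\,dz\,du\,dy .$$

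Let $\mathcal W=\{w\in C[0,\infty):\sup|w|\le\varepsilon\}$, with the uniform metric. We take $\varepsilon\le\eta/2$ so small that $B/2\le Q\le2B$ for all $w\in\mathcal W$.

On $A_\sigma$ the number $w(t)+z$ is an average of $w$. So for $w\in\mathcal W$ we have $|w(t)+z|\le\varepsilon$ and $|z|\le2\varepsilon$ there. It therefore suffices to solve (4) for $|v|\le\varepsilon$; the equation then defines $e_\sigma$ for all other $v$.

**Lemma 1.** *If $\varepsilon$ is small, the series $e_\sigma=\sum_{n\ge0}L_\sigma^n\Delta_\sigma$ solves (4) and is continuous in*
$$(w,t,y,v)\in X:=\mathcal W\times[0,\infty)\times D\times[-\varepsilon,\varepsilon].$$
*On $X$ it satisfies*
$$|e_\pm|\le C,\qquad |e_+-\delta|\le|\delta|/2. \tag{6}$$
*The resulting forces $P_\pm$ are continuous in $(w,t)$.*

*Proof.* Substitute $x=V_\infty+\alpha+z$ in $\Delta_\sigma$. By (A4) and dominated convergence, $\Delta_\pm$ are continuous on $[-\eta/2,\eta/2]^2$. Let $C_0$ bound them there.

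Next we show that $L_\sigma$ preserves the space $C_b(X)$ of bounded continuous functions. Let $(w_n,t_n,y_n,v_n)\to(w,t,y,v)$. The functions $\zeta_n(\theta)=Z_{w_n}(\theta t_n,t_n)$ converge uniformly on $[0,1]$ to $\zeta(\theta)=Z_w(\theta t,t)$.

Discard the values $z=\zeta(0)$ and $z=\zeta(1)$, and all local extreme values of $\zeta$. These are countably many, since each local extreme value is a maximum or minimum over an interval with rational endpoints. For any other $z$ there are two cases.

* If $\zeta-z$ has no zero, then neither does $\zeta_n-z$ for large $n$.
* Otherwise $\zeta-z$ takes both signs in every neighbourhood of its last zero, and is bounded away from $0$ to the right of that neighbourhood. So $\tau_n$ exists for large $n$, and $(\tau_n,\xi_n)\to(\tau,\xi)$.

In the second case $\xi\notin\partial D$ for almost every $u$, because $\tau<t$. Thus, for $e\in C_b(X)$, the integrand of $L_\sigma e$, including the indicator of $A_\sigma$, converges almost everywhere. It is dominated by $\kappa\sup|e|\,\mathbf 1_{|z|\le2\varepsilon}\,b(u)$. Hence $L_\sigma$ acts on $C_b(X)$ with norm at most $2\varepsilon\kappa$.

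If $2\varepsilon\kappa\le\frac12$, the series converges in $C_b(X)$, with $|e_\sigma|\le2C_0$ and $|e_\sigma-\Delta_\sigma|\le4\varepsilon\kappa C_0$. Since $\Delta_+(0,0)=\delta$, this gives (6) for small $\varepsilon$. The same dominated convergence argument gives the continuity of $P_\pm$. ∎

Fix this $\varepsilon$, which does not depend on $\gamma$. From now on $e_\sigma$ and $P_\sigma$ are those of Lemma 1. Their values at time $t$ depend only on $w|_{[0,t]}$.

**Lemma 2.** *If $w\in\mathcal W\cap C^1$ satisfies (5), then (3) defines a solution with the properties in (a). Conversely, any solution with $|w|\le\varepsilon$ on $[0,T]$ has these densities and satisfies (5) on $[0,T]$.*

*Proof.* Equations (3)–(5) restate free flight, (1) and (2). By (6) and (A2), $f^{\rm in}$ and $f^{\rm out}-f^{\rm out,0}=b\,L_\sigma e_\sigma$ are bounded. By (A4), $f^{\rm out,0}$ is bounded for $|v|\le\eta$. The operator $L_\sigma$ is positive, and
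$$(I-L_\sigma)(a+e_\sigma)=\iint_{\{\sigma z>0\}\setminus A_\sigma}k(v-w(t),z)\,a(w(t)+z)\,b(u)\,dz\,du\ge0 .$$
So $a+e_\sigma\ge0$, and the densities are nonnegative.

Conversely, the excess $\tilde e_\sigma$ of any solution is essentially bounded for $|v|\le\varepsilon$, since $b>0$ near $0$. It satisfies (4) at almost every outgoing point with $t\le T$ and $|v|\le\varepsilon$, and $L_\sigma$ samples only such points.

Moreover, $L_\sigma$ respects null sets. Indeed, fix the particle's velocity $(v,u)$ and put $\psi(t)=\int_0^t(w(s)-v)\,ds$. Then $\psi(\tau)=\psi(t)$ and $\psi'(t)=-z\ne0$. The $C^1$ function $\psi$ maps null sets to null sets and is a diffeomorphism near $t$. So preimages of null sets under $t\mapsto\tau$ are null. For fixed $t$ the map $y\mapsto\xi$ is a translation, and Fubini's theorem gives the claim.

It follows that $\|\tilde e_\sigma-e_\sigma\|_{L^\infty}\le\frac12\|\tilde e_\sigma-e_\sigma\|_{L^\infty}$ on this set of outgoing points, so $\tilde e_\sigma=e_\sigma$. Then (5) holds almost everywhere on $[0,T]$, and everywhere by continuity. ∎

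## 4. The force estimate

Put $\|\varphi\|_t=\max_{0\le s\le t}(1+s)^q|\varphi(s)|$. Since $(1+s)^{-q}$ is bounded and integrable,
$$|Z_\varphi(s,t)|\le C\|\varphi\|_t\cdot\begin{cases}(1+t)^{-1},&0\le s\le t/2,\\ (1+t)^{-q},&t/2\le s\le t.\end{cases} \tag{7}$$
Since $b$ is bounded, continuous and integrable with $b(0)>0$, for each fixed $R>0$ we have
$$\int_{|u|\le R/t}b(u)\,du\asymp(1+t)^{1-d}\qquad(t>0). \tag{8}$$

**Lemma 3.** *Let $w\in\mathcal W$, $t>0$ and $\lambda=\operatorname{sgn}\delta$. Then*
$$c\,\frac{\max\{Z_w(0,t),0\}^{p+1}}{(1+t)^{d-1}}\le\lambda P_+(t)\le C\,\frac{\|w\|_t^{p+1}}{(1+t)^q}. \tag{9}$$
*For every continuous $\varphi$ such that $w-\varphi$ is nonincreasing on $[0,t]$,*
$$|P_-(t)|\le C\,\frac{\|\varphi\|_t^{p+1}}{(1+t)^q}, \tag{10}$$
*with $C$ independent of $\varphi$.*

*Proof.* On $A_-$ we have
$$0>z=Z_w(\tau,t)=Z_{w-\varphi}(\tau,t)+Z_\varphi(\tau,t)\ge Z_\varphi(\tau,t).$$
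So $|z|\le|Z_\varphi(\tau,t)|$. On $A_+$ the same bound holds with $\varphi=w$. In both cases $(t-\tau)|u|\le2r$.

By (7), according as $\tau\le t/2$ or $\tau>t/2$, the point $(z,u)$ lies in one of the sets
$$\Big\{|z|\le\frac{C\|\varphi\|_t}{1+t},\ |u|\le\frac{4r}t\Big\},\qquad\Big\{|z|\le\frac{C\|\varphi\|_t}{(1+t)^q}\Big\}.$$
By (6) and (A3), the integrand of $P_\sigma$ is at most $C|z|^pb(u)$ in absolute value. Integrating this over the two sets and using (8) gives
$$|P_\sigma(t)|\le C\|\varphi\|_t^{p+1}\Big[(1+t)^{-(p+1)-(d-1)}+(1+t)^{-q(p+1)}\Big].$$
This proves both upper bounds.

For the lower bound, (6) gives $\lambda e_+\ge|\delta|/2$. Suppose that $|y|\le r/2$, $|u|\le r/(2t)$ and $0<z<Z_w(0,t)$. Then $\tau$ exists by the intermediate value theorem, and $|\xi|\le r$. So $(z,u)\in A_+$. Integrate $c\,z^pb(u)$ over these $(y,z,u)$ and use (8). ∎

We shall apply (10) with $\varphi=w$, with $\varphi=0$, and with $\varphi$ equal to the Duhamel remainder.

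## 5. Proof of the theorem

For $w\in\mathcal W$ define
$$\omega(t)=\gamma e^{-\int_0^tQ},\qquad \rho(t)=\int_0^te^{-\int_s^tQ}P(s)\,ds,\qquad \mathcal Tw=\omega+\rho .$$
Equation (5) with $w(0)=\gamma$ is equivalent to $w=\mathcal Tw$.

**Step 1: an upper bound.** Let $K=\sup_{t\ge0}(1+t)^qe^{-Bt/2}\ge1$, so that $\|\omega\|_T\le K\gamma$. Apply Lemma 3 with $\varphi=w$, and use $1+t\le(1+s)(1+t-s)$ in the integral defining $\rho$. This gives, uniformly in $T$,
$$\|P\|_T+\|\rho\|_T\le C\|w\|_T^{p+1}. \tag{11}$$
Since $p>0$, for small $\gamma$ we have $2K\gamma\le\varepsilon$ and
$$\|w\|_T\le2K\gamma\quad\Longrightarrow\quad\|\mathcal Tw\|_T<2K\gamma . \tag{12}$$

For any solution, $\|w\|_T$ is continuous in $T$ and starts at $\gamma$. If it reached $2K\gamma$ at some time $T$, Lemma 2 would give $w=\mathcal Tw$ on $[0,T]$, contradicting (12). Hence every solution lies in $\mathcal W$ and satisfies $w=\omega+\rho$. By (11) and $\rho'=-Q\rho+P$, it also satisfies
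$$|\rho(t)|+|\rho'(t)|\le C\gamma^{p+1}(1+t)^{-q}. \tag{13}$$

**Step 2: existence.** By (12), $\mathcal T$ maps the closed convex set
$$\mathcal K=\{w\in C_b[0,\infty):|w(t)|\le2K\gamma(1+t)^{-q}\text{ for all }t\}$$
into itself. Its image decays uniformly at infinity. It is also uniformly Lipschitz, because $(\mathcal Tw)'=-Q\,\mathcal Tw+P$. So the image is relatively compact in the uniform norm.

If $w_n\to w$ in $\mathcal K$, then $\mathcal Tw_n\to\mathcal Tw$ pointwise, by Lemma 1 and dominated convergence. By relative compactness the convergence is uniform. Schauder's theorem now gives a fixed point, which is $C^1$ since $P$ and $Q$ are continuous. Together with Lemma 2 and Step 1, this proves (a).

**Step 3: the sign of the force.** Take any solution. The function $\omega$ is decreasing, and $-\omega'=Q\omega\ge c\gamma$ on $[0,1]$.

By (13), for small $\gamma$ the function $w=\omega+\rho$ is strictly decreasing on $[0,1]$. So for $0<t\le1$ we have $Z_w(0,t)>0$, while (10) with $\varphi=0$ gives $P_-(t)=0$. By (9), $\lambda P(t)>0$.

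For $t\ge1$, integration by parts gives
$$Z_\omega(0,t)=\frac1t\int_0^ts\,|\omega'(s)|\,ds\ge\frac{c\gamma}t .$$
By (7) and (13), $|Z_\rho(0,t)|\le C\gamma^{p+1}/t$. Hence $Z_w(0,t)\ge c\gamma/t$ for small $\gamma$. Since $w-\rho=\omega$ is decreasing, we may take $\varphi=\rho$ in (10). Combining this with (9), we get for small $\gamma$
$$\lambda P(t)\ge\frac{c\gamma^{p+1}-C\gamma^{(p+1)^2}}{t^q}\ge\frac{c\gamma^{p+1}}{2t^q}\qquad(t\ge1). \tag{14}$$

**Step 4: conclusion.** We have shown that $\lambda P>0$ on $(0,\infty)$, so $\lambda\rho>0$ there. For $t\ge2$, keep only $s\in[t-1,t]$ in the integral defining $\lambda\rho$, and use (14) and $Q\le2B$. Together with (13), and after adjusting the constants, this gives
$$c\gamma^{p+1}t^{-q}\,\mathbf 1_{t\ge2}<\lambda\rho(t)<C\gamma^{p+1}(1+t)^{-q}\qquad(t>0). \tag{15}$$

Finally, $|w|\le\gamma$ when $\gamma$ is small. Indeed, $w\ge\rho\ge-\gamma$ everywhere, $w$ decreases from $\gamma$ on $[0,1]$, and $w\le\gamma e^{-B/2}+C\gamma^{p+1}\le\gamma$ for $t\ge1$. Hence $B_\infty\le Q\le B_0$, and
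$$\gamma e^{-B_0t}\le\omega(t)\le\gamma e^{-B_\infty t}. \tag{16}$$
Since $w=\omega+\rho$, (15) and (16) give the irreversal bounds when $\lambda=1$ and the reversal bounds when $\lambda=-1$. ∎

## 6. Consequences

**Corollary.** *If $\delta<0$, then for every solution $V-V_\infty$ vanishes at exactly one time $t_*$, and*
$$t_*\sim\frac{p}{F_0'(V_\infty)}\log\frac1\gamma\qquad(\gamma\to0).$$

*Proof.* For $t>0$ we have $(w/\omega)'=P/\omega<0$. Also $w(0)>0$, and $w(t)<0$ for large $t$. So there is exactly one zero $t_*$, and $\omega(t_*)=|\rho(t_*)|$.

By (15) and (16), $B_0t_*\ge p\log(1/\gamma)-C$. In particular $t_*\ge2$ for small $\gamma$. The other halves of (15) and (16) then give $B_\infty t_*-q\log t_*\le p\log(1/\gamma)+C$. Both $B_0$ and $B_\infty$ tend to $F_0'(V_\infty)$ as $\gamma\to0$. ∎

The proof never uses the sign of $V_\infty$. Reflecting the horizontal axis therefore gives the theorem for $V(0)=V_\infty-\gamma$, with $V_\infty-V$ in place of $V-V_\infty$ and with $a_0(V_\infty-z)$ in the integral defining $\delta$. This includes the case of reversal from below, whose proof is omitted in [5].

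Continuity of $k(v,z)$ is used only for $z\neq0$. So the proof also allows the kernel $2e^{-v^2/|z|}$ of [5, Example 2], which is discontinuous at the origin.
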